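\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Nq{\overline N}
\def\Re{{\rm Re}\,}
\def\Ende{\hfill$\blacksquare$\medskip}
\def\Beweis{\noindent{\it Proof.} }

\begin{document}
\title{\sc Meromorphic functions sharing five pairs of values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\begin{center}{\sc Abstract}\end{center}
\begin{quote}
We determine all meromorphic functions $f$ and $g$ that share five pairs of values, with no hypothesis on multiplicities or growth. Either $g$ is a M\"obius transformation of $f$, or both come from Gundersen's example (\ref{GUN}). This answers a question of Steinmetz and Gundersen and, in particular, solves the 4IM+1CM-problem. The proof uses the re-scaling method, which also yields a normality criterion.
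\end{quote}}

\section{Introduction}

The rational functions
\begin{equation}\label{GUN}
F(v)=\frac{v+1}{(v-1)^2}\quad{\rm and}\quad G(v)=\frac{(v+1)^2}{8(v-1)}
\end{equation}
were introduced by Gundersen \cite{G79} to show that $F(e^z)$ and $G(e^z)$ share the four values $0,1,\infty,-\frac18$, none of them counting multiplicities. Reinders \cite{Re} noticed that, in addition, $F=-\frac12$ if and only if $G=\frac14$. Thus these functions {\it share five pairs} $(a_\nu,b_\nu)$. By this we mean that
$$f(z)=a_\nu\Longleftrightarrow g(z)=b_\nu\qquad(1\le\nu\le5),$$
regardless of multiplicities (IM), where the $a_\nu\in\widehat\C$ are mutually distinct, and so are the $b_\nu$. Six shared pairs force $g$ to be a M\"obius transformation of $f$ (Czubiak and Gundersen \cite{CG}).

Question 3.10 in Gundersen's list \cite{GQ}, which goes back to Steinmetz, asks whether (\ref{GUN}) is the only other possibility for five pairs. The basic counting relations are due to Gundersen \cite{G11}, and results under additional hypotheses can be found in \cite{GST,St16}. The closest earlier work is Steinmetz's paper \cite{St25}. It assumes that one of the pairs is shared counting multiplicities (CM), and shows that $f$ and $g$ then parametrise a curve of genus zero and low degree. The determination of these curves, called the 4IM+1CM-problem, is left open there. (The 3IM+1CM-problem for four shared {\it values}, for which a solution is given in \cite{LWY}, is a different question and plays no role here.)

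We will answer the question in full: {\it if non-constant meromorphic functions $f$ and $g$ in the plane share five pairs and are not M\"obius transformations of each other, then $f=M_1\circ F\circ e^h$ and $g=M_2\circ G\circ e^h$, with M\"obius transformations $M_1,M_2$ and an entire function $h$} (Theorem~\ref{MAIN}).

Our plan resembles that of Steinmetz's study \cite{StOld} of a Hamiltonian system related to Painlev\'e's fourth equation. There, re-scaling freezes a slowly varying quantity, the limit functions solve an autonomous system and parametrise an algebraic curve of genus at most one, and the poles fall into classes labelled by the third roots of unity. All three features reappear here, with shared points in place of poles. The curves obtained in this way are then ruled out by an arithmetic argument, which shows that certain products of multiplicities have to be perfect cubes.

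\section{Notation and simple properties}

\subsection{The position of the pairs}
The five points $P_\nu=(a_\nu,b_\nu)$ are called
\begin{itemize}
\item {\it degenerate}, if four of them lie on the graph of a M\"obius transformation;
\item {\it exceptional}, if they are non-degenerate and, after relabelling, some M\"obius transformation maps $a_1,a_2,a_3,a_4,a_5$ to $b_1,b_2,b_3,b_5,b_4$;
\item {\it regular} otherwise.
\end{itemize}
Up to the end of section~\ref{UNITY} {\it the points are non-degenerate}. We may apply M\"obius transformations to $f$ and $g$ separately, and we take all $a_\nu,b_\nu$ finite unless stated otherwise.

A {\it form of bidegree $(k,l)$} is a polynomial of degree at most $k$ in $x$ and at most $l$ in $y$, regarded as a bihomogeneous form on $\widehat\C\times\widehat\C$. Through any three of the $P_\nu$ there passes, up to a factor, exactly one form of bidegree $(1,1)$; it defines the graph of a M\"obius transformation.

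There are non-zero forms $Q$ and $\tilde Q$ of bidegree $(2,1)$ and $(1,2)$ that vanish at all five points. They are irreducible, since a factor depending on one variable only would leave four of the points on a form of bidegree $(1,1)$. Hence their zero sets are graphs $y=R(x)$ and $x=\tilde R(y)$, where $R$ and $\tilde R$ are the unique rational functions of degree two with $R(a_\nu)=b_\nu$ and $\tilde R(b_\nu)=a_\nu$. Set
$$s_\nu=R'(a_\nu),\quad\tilde s_\nu=\tilde R'(b_\nu),\quad{\rm and}\quad\lambda_\nu=s_\nu\tilde s_\nu.$$
The map $\tilde R\circ R$ has degree four and five distinct fixed points $a_\nu$, with multipliers $\lambda_\nu$. These fixed points are therefore simple, $\lambda_\nu\ne1$, and the holomorphic fixed point formula \cite[\S12]{Mi} gives
\begin{equation}\label{INDEX}\sum_{\nu=1}^5\frac1{1-\lambda_\nu}=1.\end{equation}
The $\lambda_\nu$ are invariant under M\"obius transformations of $x$ and of $y$.

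\subsection{A slowly varying parameter}
Let $f$ and $g$ be non-constant meromorphic functions in $\C$ that share the five pairs. A point where $(f,g)=P_\nu$ is a {\it shared point of type $\nu$}. We denote by $\Nq_\nu(r)$ the counting function of these points, each counted once, and set $\Nq=\sum\Nq_\nu$ and $T(r)=\max\{T(r,f),T(r,g)\}$. As usual \cite{Ha}, $S(r)$ stands for $O(\log(rT(r)))$ outside a set of finite measure; for functions of finite order it is $O(\log r)$.

With $A(x)=\prod(x-a_\nu)$ and $B(y)=\prod(y-b_\nu)$ we define
\begin{equation}\label{PHI}
\phi=\frac{f'\,Q(f,g)^2}{A(f)\,\tilde Q(f,g)},\qquad
\tilde\phi=\frac{g'\,\tilde Q(f,g)^2}{B(g)\,Q(f,g)},\qquad c=\phi/\tilde\phi.
\end{equation}
We call $c$ the {\it parameter} of $(f,g)$. It depends only on $f$, $g$ and $dg/df$, and so is not affected by a change of the independent variable. The counting relations in the next result are those of \cite{G11}, and the functions $\phi,\tilde\phi$ occur in \cite{St25}. We include the short proof.

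\begin{prop}\label{SMALL}
Suppose that $f$ and $g$ are not both rational. Then both are transcendental, $Q(f,g)$ and $\tilde Q(f,g)$ do not vanish identically, and
$$\Nq(r)=3T(r)+S(r),\qquad T(r,c)=S(r).$$
\end{prop}

\Beweis The Second Main Theorem gives
\begin{equation}\label{SMT}3T(r)\le\Nq(r)+S(r),\end{equation}
while $\Nq(r)\le5\min\{T(r,f),T(r,g)\}+O(1)$. Thus both functions are transcendental, and $g=R(f)$ and $f=\tilde R(g)$ are impossible.

For a form $L$ of bidegree $(k,l)$ with $L(f,g)\not\equiv0$ set
$$\|L\|=|L(f,g)|\,(1+|f|^2)^{-k/2}(1+|g|^2)^{-l/2}.$$
Let $N(r,L)$ count the zeros of $\|L\|$, and let $m(r,L)$ be the mean value of $\log^+(1/\|L\|)$ on $|z|=r$. The First Main Theorem reads
\begin{equation}\label{FMT}m(r,L)+N(r,L)=kT(r,f)+lT(r,g)+O(1).\end{equation}
Both $Q$ and $\tilde Q$ vanish at all shared points. Comparing (\ref{FMT}) with (\ref{SMT}) we obtain $\Nq=3T+S$, and
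$$m(r,L)+N(r,L)-\Nq(r)=S(r)\quad{\rm for}\quad L=Q,\tilde Q.$$
Now
$$|\phi|=\frac{|f'|(1+|f|^2)^{3/2}}{|A(f)|}\,\frac{\|Q\|^2}{\|\tilde Q\|}\le\frac{\rm const}{\|\tilde Q\|}\sum_\nu\Big|\frac{f'}{f-a_\nu}\Big|,$$
hence $m(r,\phi)=S(r)$. At a zero of $\|\tilde Q\|$ of order $k$, the function $\phi$ has a pole of order at most $k$, and at most $k-1$ if the point is shared. There are no other poles. Thus $T(r,\phi)=S(r)$, and in the same way $T(r,\tilde\phi)=S(r)$. \Ende

\subsection{The parameter at shared points}
Let $z_0$ be a shared point of type $\nu$ with {\it multiplicities} $(p,q)$, that is, $f-a_\nu$ and $g-b_\nu$ vanish to order $p$ and $q$. Its {\it slope} $m\in\widehat\C$ is the value of $(g-b_\nu)/(f-a_\nu)$ at $z_0$. Thus $m=\infty$ if $p>q$, and $m=0$ if $p<q$.

Near $P_\nu$, the forms $Q$ and $\tilde Q$ agree with $y-R(x)$ and $x-\tilde R(y)$ up to non-vanishing factors, and their linear parts are independent since $\lambda_\nu\ne1$. Hence
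\begin{equation}\label{LOCAL}
c(z_0)=C_\nu\,\frac pq\,W_\nu(m)^3,\qquad W_\nu(m)=\frac{m-s_\nu}{1-\tilde s_\nu m},
\end{equation}
where $C_\nu\ne0$ depends only on the five points, and $W_\nu$ is a M\"obius transformation.

If $c$ is a non-zero constant, then {\it at most five slopes occur for each type}. These are $0$, $\infty$, and the three roots of $C_\nu W_\nu(m)^3=c$; for the latter, the values $W_\nu(m)$ differ by third roots of unity.

\section{Re-scaling}

We use Zalcman's lemma \cite{Za} for pairs; its proof is unchanged if the spherical derivative $f^\sharp$ is replaced by $f^\sharp+g^\sharp$. Thus if a sequence of pairs $(f_k,g_k)$ is not normal on some domain, there are points $z_k$ in a compact subset and numbers $\rho_k\to0$ such that, for some sub-sequence,
$$f_k(z_k+\rho_k\zeta)\to\mathfrak f(\zeta)\quad{\rm and}\quad g_k(z_k+\rho_k\zeta)\to\mathfrak g(\zeta)$$
locally uniformly on $\C$. The limit functions have bounded spherical derivatives and are not both constant.

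\begin{theo}\label{RESC}
Suppose that some family of pairs of meromorphic functions on a domain shares the five pairs and is not normal. Then the five pairs are also shared by two non-constant meromorphic functions in $\C$ that either are rational or have constant parameter.
\end{theo}

\Beweis Let $(\mathfrak f,\mathfrak g)$ be a limit pair as above, with $\mathfrak f$ non-constant, say. By Hurwitz' Theorem, $\mathfrak f(\zeta)=a_\nu$ implies $\mathfrak g(\zeta)=b_\nu$. Since $\mathfrak f$ assumes at least three of the values $a_\nu$, the function $\mathfrak g$ is non-constant too. By symmetry, $\mathfrak f$ and $\mathfrak g$ share the five pairs.

We are done if they are rational. Otherwise they are transcendental of order at most two, so that by Proposition~\ref{SMALL} their parameter $\mathfrak c$ is a rational function. By Lehto's theorem \cite{Le}, $\limsup_{z\to\infty}|z|\,\mathfrak f^\sharp(z)\ge\frac12$. Choose $w_k$ with $|w_k|\ge e^{2k}$ and $|w_k|\,\mathfrak f^\sharp(w_k)\ge\frac14$. The pairs
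$$\big(\mathfrak f(w_ke^{kz}),\ \mathfrak g(w_ke^{kz})\big)\qquad(|z|<1)$$
are not normal at $z=0$, and their parameters $\mathfrak c(w_ke^{kz})$ tend to $\mathfrak c(\infty)$ uniformly. Re-scaling once more, we obtain non-constant functions in $\C$ that share the five pairs. If they are not rational, their parameter is defined by Proposition~\ref{SMALL}. Outside a discrete set it is the limit of the re-scaled parameters, hence it is constant. \Ende

\section{An algebraic curve}

\subsection{Algebraic dependence}
If $c$ is constant, then $(f,g)$ solves an autonomous first order equation for $dg/df$. We show that the solution is algebraic, using an auxiliary polynomial as in diophantine approximation.

\begin{theo}\label{ALG}
Transcendental functions $f$ and $g$ that share the five pairs and have constant parameter are algebraically dependent.
\end{theo}

\Beweis We look for a form $L\ne0$ of bidegree $(44,44)$; it has $2025$ coefficients. At each $P_\nu$ we require $L$ to vanish to order at least $25$, which gives $325$ linear conditions.

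For each of the at most five slopes, choose linear coordinates $(\xi,\eta)$ centred at $P_\nu$ such that the line $\eta=0$ has that slope. We also require that the $15$ monomials $\xi^i\eta^j$ with $i+j\ge25$ and $i+2j<30$ do not occur in $L$. In total there are at most $5\,(325+5\cdot15)=2000$ conditions, so $L$ exists.

At a shared point with the given slope, $\xi(f,g)$ vanishes, and $\eta(f,g)$ vanishes at least twice. Thus $L(f,g)$ vanishes to order at least $30$ at every shared point. If $L(f,g)\not\equiv0$, then (\ref{SMT}) and (\ref{FMT}) yield
$$90\,T(r)\le30\,\Nq(r)+S(r)\le88\,T(r)+S(r),$$
which is absurd. \Ende

\subsection{Ramification}
From now on, up to the end of section~\ref{UNITY}, $f$ and $g$ are algebraically dependent; they may be rational. Let $\Gamma\subset\widehat\C\times\widehat\C$ be the irreducible curve they parametrise, and let $X$ be its normalisation. We regard $x$ and $y$ as meromorphic functions on $X$.

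The pair $(f,g)$ lifts to a non-constant holomorphic map $\C\to X$. The points omitted by this map are called {\it punctures}. By Picard's Theorem, either $X$ has genus one and no punctures, or it has genus zero and at most two. Away from the punctures, $x$ and $y$ share the five pairs. Let $n_\nu$ be the number of shared points of type $\nu$ on $X$, punctures excluded.

\begin{prop}\label{CURVE}
The functions $x$ and $y$ have the same degree $d$, and $\sum n_\nu=3d$. Moreover:
\begin{itemize}
\item[(a)] If $X$ has genus zero, there are exactly two punctures. At each puncture $(x,y)=(a_i,b_j)$ holds for some $i\ne j$.
\item[(b)] The shared points of type $\nu$ consist of $\alpha_\nu$ points with multiplicities $(p_\nu,1)$, $\beta_\nu$ points with multiplicities $(1,q_\nu)$, and three classes of $\gamma_{\nu1},\gamma_{\nu2},\gamma_{\nu3}$ points with multiplicities $(1,1)$ and common slope. Here $p_\nu,q_\nu\ge2$, and classes may be empty.
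\item[(c)] If $\alpha_\nu\beta_\nu\ne0$, then $\lambda_\nu^3=p_\nu q_\nu$.
\end{itemize}
\end{prop}

\Beweis Let $d$ and $d'$ be the degrees of $x$ and $y$, and set $n=\sum n_\nu$. Let $\chi$ be the Euler characteristic of $X$ and $k$ the number of punctures, so that $k\le\chi$. By the Riemann--Hurwitz formula, $x$ assumes the values $a_\nu$ in at least $3d+\chi$ distinct points. Hence
$$n\ge3d+\chi-k\ge3d,\quad\hbox{and likewise}\quad n\ge3d'.$$
The graphs of $R$ and $\tilde R$ have $n\le5$ and $\max\{d,d'\}=2$, so $\Gamma$ is neither of them. Thus $Q$ and $\tilde Q$ have exactly $2d+d'$ and $d+2d'$ zeros on $X$, and $n$ is at most the smaller of these numbers.

It follows that $d=d'$ and $n=3d$, and that equality holds throughout. This means that $k=\chi$, that all punctures and all critical points of $x$ lie over the $a_\nu$, and that the same holds for $y$ and the $b_\nu$. It also means that $Q$ and $\tilde Q$ have simple zeros at the shared points and no other zeros. This gives (a), and $\min\{p,q\}=1$ at every shared point.

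The differentials $Q^2dx/(A\tilde Q)$ and $\tilde Q^2dy/(BQ)$ on $X$ therefore have simple poles at the punctures, and no zeros or other poles. So their quotient $c$ is a non-zero constant, and (b) follows from (\ref{LOCAL}). If $\alpha_\nu\beta_\nu\ne0$, then (\ref{LOCAL}) gives $p_\nu W_\nu(\infty)^3=W_\nu(0)^3/q_\nu$. Since $W_\nu(0)/W_\nu(\infty)=\lambda_\nu$, this is (c). \Ende

A puncture as in (a) will be called an {\it $(i,j)$-puncture}. Its {\it orders} $(\delta,\tilde\delta)$ are the orders of $x-a_i$ and $y-b_j$ there. An index $\nu$ is {\it free} if it occurs neither as $i$ nor as $j$ for any puncture. At least one index is free.

Set $e_\nu=d-n_\nu$, so that $\sum e_\nu=2d$. Counting the zeros of $x-a_\nu$ and $y-b_\nu$ we find
\begin{equation}\label{ENU}
e_\nu=\alpha_\nu(p_\nu-1)+\sum_{i=\nu}\delta=\beta_\nu(q_\nu-1)+\sum_{j=\nu}\tilde\delta,
\end{equation}
where the sums run over the punctures. If $d\ge2$, the form of bidegree $(1,1)$ through three of the points has $2d$ zeros on $X$. Hence any three of the $n_\nu$ have sum at most $2d$, that is,
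\begin{equation}\label{TWO}e_\nu+e_\kappa\le d\qquad(\nu\ne\kappa).\end{equation}

\subsection{The genus}
The curve $\Gamma$ has arithmetic genus $(d-1)^2$. At $P_\nu$ it has $n_\nu$ smooth branches. Two branches in the same class of Proposition~\ref{CURVE}(b) intersect with multiplicity at least $p_\nu$, $q_\nu$, and $2$, respectively. Thus the delta invariant of $\Gamma$ at $P_\nu$ is at least $\frac12(n_\nu^2-n_\nu+w_\nu)$, where
$$w_\nu=(p_\nu-1)\alpha_\nu(\alpha_\nu-1)+(q_\nu-1)\beta_\nu(\beta_\nu-1)+\sum_{l=1}^3\gamma_{\nu l}(\gamma_{\nu l}-1).$$
The genus formula yields
\begin{equation}\label{GENUS}\sum_{\nu=1}^5(n_\nu^2+w_\nu)\le2d^2-d+2.\end{equation}
Equality is possible only if $X$ has genus zero and $\Gamma$ is non-singular outside the $P_\nu$.

Since $w_\nu\ge\sum k(k-1)$, where $k$ runs over the five class sizes, we have
\begin{equation}\label{WNU}w_\nu\ge\tfrac15n_\nu^2-n_\nu\quad{\rm and}\quad w_\nu\ge2(n_\nu-5).\end{equation}
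Equality in the second estimate requires all five classes to be non-empty.

\section{Roots of unity}\label{UNITY}

\subsection{The multiplier at a free index}
We call a number {\it cyclotomic} if it lies in a field generated over $\Q$ by roots of unity. A cyclotomic number whose third power is a positive integer $N$ exists only if $N$ is a perfect cube. Otherwise it would generate a non-normal cubic field inside an abelian extension of $\Q$.

\begin{prop}\label{CYC}
Suppose that $d\ge2$, that the index $5$ is free, and that $e_5>0$. Then $\lambda_5$ is cyclotomic, hence $p_5q_5$ is a perfect cube.

If there are a $(1,2)$- and a $(3,4)$-puncture, with orders $(\delta_1,\delta_2)$ and $(\delta_3,\delta_4)$, then $\lambda_5$ is real and positive. If, in addition,
\begin{equation}\label{NONRES}(d-\delta_1)(d-\delta_2)\ne(d-\delta_3)(d-\delta_4),\end{equation}
then all $\lambda_\nu$ are cyclotomic.
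\end{prop}

\Beweis By (\ref{ENU}) we have $\alpha_5\beta_5\ne0$, hence $\lambda_5^3=p_5q_5\ne0$. We move $P_5$ to $(\infty,\infty)$; the indices $\nu,\kappa$ now range from $1$ to $4$.

Let $K(x,y)=0$ be the equation of $\Gamma$, of bidegree $(d,d)$. The only point of $\Gamma$ with an infinite coordinate is $P_5$, so the coefficients of $y^d$ and of $x^d$ in $K$ are non-zero constants. After multiplying $K$ and $x$ by constants, both equal $1$. The monic polynomial $K(a_\nu,y)$ has a zero of order $\delta$ at $b_j$ for each $(\nu,j)$-puncture, and all its other zeros are at $b_\nu$. The analogous statement holds for $K(x,b_\kappa)$.

We compute $K(a_\nu,b_\kappa)$ in both ways, which is an instance of Weil reciprocity. We work in $\C^*$ modulo roots of unity, written additively; this is a vector space over $\Q$. Let $a_{\nu\kappa}$ and $b_{\nu\kappa}$ be the classes of $a_\nu-a_\kappa$ and $b_\nu-b_\kappa$. If $\nu\ne\kappa$ and there is no $(\nu,\kappa)$-puncture, we obtain
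\begin{equation}\label{WEIL}
d\,b_{\nu\kappa}+\sum_{i=\nu}\delta\,(b_{j\kappa}-b_{\nu\kappa})=d\,a_{\nu\kappa}+\sum_{j=\kappa}\tilde\delta\,(a_{i\nu}-a_{\nu\kappa}).
\end{equation}
We refer to this as equation $(\nu,\kappa)$.

Note also that if all $a_\nu$ and $b_\nu$ become cyclotomic after affine changes of $x$ and $y$, then so do the coefficients of $R$ and $\tilde R$, and all five multipliers are cyclotomic. This happens, in particular, if
\begin{equation}\label{RHOMB}a_{1\kappa}=a_{2\kappa}\quad{\rm and}\quad b_{1\kappa}=b_{2\kappa}\qquad(\kappa=3,4),\end{equation}
as is seen by normalising $a_1=b_1=0$ and $a_2=b_2=1$.

Up to relabelling there are three cases.

\smallskip{\it First case: a $(1,2)$- and a $(2,1)$-puncture}, with orders $(\delta,\tilde\delta)$ and $(\delta',\tilde\delta')$. For $\kappa=3,4$ set $u=b_{2\kappa}-b_{1\kappa}$ and $v=a_{2\kappa}-a_{1\kappa}$. Subtracting equation $(1,\kappa)$ from $(\kappa,1)$ and from $(2,\kappa)$ gives
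$$\delta u=-\tilde\delta'v\quad{\rm and}\quad(d-\delta-\delta')u=dv.$$
Since $\delta+\delta'\le e_1+e_2\le d$ by (\ref{ENU}) and (\ref{TWO}), it follows that $u=v=0$. This is (\ref{RHOMB}).

\smallskip{\it Second case: a $(1,2)$- and a $(2,3)$-puncture.} Equations $(4,1)$ and $(3,4)$ give $b_{14}=a_{14}$ and $b_{34}=a_{34}$. Then $(1,4)$ and $(4,3)$ give $b_{24}=b_{14}$ and $a_{24}=a_{34}$. Finally, $(2,4)$ gives $(d-\delta')(b_{14}-b_{34})=0$, where $\delta'$ is the order of $x-a_2$ at the second puncture, and $\delta'\le d-e_1<d$. So the classes $a_{\nu4}$ and $b_{\nu4}$ all coincide. Normalising $a_4=b_4=0$ and $a_1=b_1=1$, all other $a_\nu$ and $b_\nu$ become roots of unity.

\smallskip{\it Third case: every puncture, if any, has $i\in\{1,3\}$ and $j\in\{2,4\}$.} Equations $(2,1)$, $(2,3)$, $(4,1)$ and $(4,3)$ read
\begin{equation}\label{QUAD}a_{12}=b_{12},\quad a_{23}=b_{23},\quad a_{34}=b_{34},\quad a_{14}=b_{14}.\end{equation}
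Thus the four quotients $(a_\nu-a_{\nu+1})/(b_\nu-b_{\nu+1})$, with indices modulo $4$, agree up to roots of unity. This property survives affine changes of $x$ and $y$.

Since $\lambda_5\ne0$, we may use such changes to achieve $\tilde R(y)=y+1/y$, and then $R(x)=x/\lambda_5+k_0+k_1/(x-x_0)$. The numbers $b_1,\ldots,b_4$ solve $R(\tilde R(y))=y$. After clearing denominators, this is a quartic equation with leading coefficient $1/\lambda_5-1$ and constant term $1/\lambda_5$. Hence $1/(b_1b_2b_3b_4)=1-\lambda_5$. Moreover,
$$\frac{a_\nu-a_{\nu+1}}{b_\nu-b_{\nu+1}}=1-\frac1{b_\nu b_{\nu+1}}=\rho\,\zeta_\nu$$
holds with some $\rho\ne0$ and roots of unity $\zeta_\nu$. Consequently
$$(1-\rho\zeta_1)(1-\rho\zeta_3)=(1-\rho\zeta_2)(1-\rho\zeta_4)=1-\lambda_5.$$
With $\sigma=\zeta_1+\zeta_3$, $\tau=\zeta_1\zeta_3$, $\sigma'=\zeta_2+\zeta_4$ and $\tau'=\zeta_2\zeta_4$, this says
$$\lambda_5=\rho\,(\sigma-\rho\tau)=\rho\,(\sigma'-\rho\tau').$$
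If $\tau=\tau'$, then $\sigma=\sigma'$, so $\zeta_1$ equals $\zeta_2$ or $\zeta_4$. This would give $b_1=b_3$ or $b_2=b_4$. Hence $\tau\ne\tau'$, and using $\bar\sigma=\sigma/\tau$ and $\bar\sigma'=\sigma'/\tau'$ we obtain
$$\rho=\frac{\sigma-\sigma'}{\tau-\tau'}\quad{\rm and}\quad\sigma-\rho\tau=\frac{\sigma'\tau-\sigma\tau'}{\tau-\tau'}=\bar\rho.$$
Thus $\lambda_5=|\rho|^2$ is positive and cyclotomic.

\smallskip It remains to prove the last assertion. We return to the coordinates used in (\ref{WEIL}), and set $u=b_{13}-a_{13}$ and $v=b_{24}-a_{24}$. In view of (\ref{QUAD}), equations $(1,3)$, $(3,1)$, $(2,4)$ and $(4,2)$ become
$$\begin{array}{ll}
\delta_1(a_{13}-a_{23})=(d-\delta_1)u,\quad&\delta_3(a_{13}-a_{14})=(d-\delta_3)u,\\[1mm]
\delta_4(b_{24}-b_{23})=-(d-\delta_4)v,\quad&\delta_2(b_{24}-b_{14})=-(d-\delta_2)v,
\end{array}$$
while $(1,4)$ and $(3,2)$ become
$$\delta_1(b_{24}-b_{14})=\delta_4(a_{13}-a_{14}),\qquad\delta_3(b_{24}-b_{23})=\delta_2(a_{13}-a_{23}).$$
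Substituting, we find
$$\delta_2\delta_4(d-\delta_3)u+\delta_1\delta_3(d-\delta_2)v=0=\delta_2\delta_4(d-\delta_1)u+\delta_1\delta_3(d-\delta_4)v.$$
Under (\ref{NONRES}) this forces $u=v=0$, and (\ref{RHOMB}) follows. \Ende

\subsection{The degree}
We can now determine the curve.

\begin{theo}\label{DEG}
If non-constant, algebraically dependent meromorphic functions $f$ and $g$ in $\C$ share five non-degenerate pairs, then $g$ is a M\"obius transformation of $f$, and the pairs are exceptional.
\end{theo}

\Beweis If $d=1$, then $\Gamma$ is the graph of a M\"obius transformation and contains exactly three of the points, say $P_1,P_2,P_3$. The points of $X$ at which $x\in\{a_4,a_5\}$ or $y\in\{b_4,b_5\}$ must be punctures. So there are a $(4,5)$- and a $(5,4)$-puncture, and the assertion follows. We now assume $d\ge2$ and derive a contradiction in three steps.

\smallskip{\it Step 1: every free index has $e_\nu>0$.} Suppose that $e_5=0$. By (\ref{TWO}), the other $e_\nu$ all equal $d/2$, so $\sum n_\nu^2=2d^2$. Then (\ref{GENUS}) shows that $d=2$ and that $X$ has genus zero.

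For each $\nu\le4$ there is a single shared point $v_\nu$, which is simple for $x$ or for $y$. By (\ref{ENU}), $\nu$ is not free. So we may choose a coordinate $v$ on $X$ with a $(1,2)$-puncture at $v=0$, a $(3,4)$-puncture at $v=\infty$, and $v_3=-1$.

The function $x$ has critical points $v_2,v_4$ and satisfies $x(v_3)=x(\infty)$ and $x(v_1)=x(0)$. Hence $2v_3=v_2+v_4$ and $v_1v_3=v_2v_4$. In the same way $y$ has critical points $v_1,v_3$, and $2v_4=v_1+v_3$. These equations give $v_4^2=1$, hence
$$(v_1,v_2,v_3,v_4)=(3,-3,-1,1).$$
A rational function of degree two is determined by its critical points up to a M\"obius transformation. So $x$ and $y$ are M\"obius transformations of the functions $F$ and $G$ in (\ref{GUN}). Since $F(v_\nu)=G(v_\nu)$ for $\nu\le4$, the points are degenerate, against our hypothesis.

\smallskip{\it Step 2: every free index has $e_\nu=3$, $p_\nu q_\nu=8$, and $w_\nu\ge6$.} Let $5$ be free and write $e=e_5$. Then $n_5=d-e$ and $n_1+\dots+n_4=2d+e$. By (\ref{GENUS}) and the first estimate in (\ref{WNU}),
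$$(d-e)^2+w_5+\tfrac3{10}(2d+e)^2-(2d+e)\le2d^2-d+2.$$
This is equivalent to
$$\tfrac25\big(d-2e-\tfrac52\big)^2+e^2-6e+2w_5\le\tfrac{13}2.$$
Hence $e\le6$ and $w_5\le7$.

By (\ref{ENU}), both $p_5-1$ and $q_5-1$ divide $e$, so $2\le p_5,q_5\le7$. By Proposition~\ref{CYC}, $p_5q_5$ is a cube. This leaves $\{p_5,q_5\}=\{2,4\}$ and $\{\alpha_5,\beta_5\}=\{e,e/3\}$, hence $w_5\ge e(e-1)$. Therefore $e=3$ and $w_5\ge6$.

\smallskip{\it Step 3: conclusion.} Let $5$ be free. The integers $n_1,\dots,n_4$ have sum $2d+3$. Their squares therefore have sum at least $d^2+3d+3$, with equality only if they differ by at most one. From (\ref{GENUS}) and (\ref{WNU}) we obtain
$$\max\{0,4d-34\}\le w_1+\dots+w_4\le2d-16.$$
Thus $d=8$ or $d=9$, and equality holds in all the estimates just used. In particular:
\begin{itemize}
\item $(n_1,\dots,n_4)$ is a permutation of $(4,5,5,5)$ if $d=8$, and of $(5,5,5,6)$ if $d=9$;
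\item $\alpha_\nu\beta_\nu\ne0$ whenever $\nu\le4$ and $n_\nu\ge5$;
\item $w_\nu\le2$ for $\nu\le4$, and $w_\nu=0$ for $\nu\le4$ if $d=8$;
\item $\Gamma$ is non-singular outside the $P_\nu$.
\end{itemize}
By Step 2, none of the indices $1,\dots,4$ is free. So we may assume that there are a $(1,2)$- and a $(3,4)$-puncture. Then $\lambda_5$ is positive by Proposition~\ref{CYC}, hence $\lambda_5=2$.

Suppose first that $\alpha_\nu\beta_\nu\ne0$ for all $\nu\le4$. Then $|\lambda_\nu|>1$ by Proposition~\ref{CURVE}(c), that is, $\Re\frac1{1-\lambda_\nu}<\frac12$. The real part of the sum in (\ref{INDEX}) is then less than $4\cdot\frac12-1=1$, a contradiction.

Hence $d=8$, and $\alpha_\nu\beta_\nu=0$ for the index with $n_\nu=4$. Relabelling, and interchanging $x$ and $y$ if necessary, we may assume that this index is $1$. Then $e_1=4$, and (\ref{ENU}) gives $\beta_1\ne0$, hence $\alpha_1=0$ and $\delta_1=4$.

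For $\nu=3,4$ we have $e_\nu=3$ and $\alpha_\nu=\beta_\nu=1$. By (\ref{ENU}) this means
$$\{p_\nu,q_\nu\}=\{4,\,4-\delta_\nu\}\quad{\rm and}\quad\delta_\nu\le2.$$
It follows that
$$(d-\delta_1)(d-\delta_2)\le28<36\le(d-\delta_3)(d-\delta_4),$$
so $\lambda_3$ and $\lambda_4$ are cyclotomic by Proposition~\ref{CYC}. On the other hand, $\Gamma$ is non-singular at $(a_3,b_4)$, so $\delta_\nu=1$ for $\nu=3$ or $\nu=4$. For this index $\lambda_\nu^3=p_\nu q_\nu=12$, which is not a cube. \Ende

\section{Application to the five-pair problem}

\subsection{Regular pairs}
Here the result is local.

\begin{theo}\label{NORMAL}
For five regular pairs, the family of all $(f,g)$ that are meromorphic on a given domain and share these pairs is normal. In particular, the pairs are not shared by any non-constant meromorphic functions in $\C$.
\end{theo}

\Beweis If the family is not normal, Theorems~\ref{RESC} and \ref{ALG} provide non-constant, algebraically dependent functions in $\C$ that share the pairs. By Theorem~\ref{DEG} the pairs are then exceptional.

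If non-constant functions $f$ and $g$ shared the pairs in $\C$, the sequence $(f(z_0+kz),g(z_0+kz))$ would not be normal at $z=0$ for any $z_0$ with $f^\sharp(z_0)\ne0$. \Ende

\subsection{Exceptional pairs}
These do occur: $e^z$ and $e^{-z}$ share $(0,0)$, $(\infty,\infty)$, and every pair $(a,1/a)$. So the limit functions give no contradiction, and we have to examine $f$ and $g$ themselves.

\begin{prop}\label{EXC}
If non-constant meromorphic functions $f$ and $g$ in $\C$ share five exceptional pairs, then $g$ is a M\"obius transformation of $f$.
\end{prop}

\Beweis By Theorems~\ref{ALG} and \ref{DEG} we may assume that $f$ and $g$ are transcendental and that $c$ is non-constant. We let $r\to\infty$ along a sequence outside the exceptional sets of all error terms, chosen such that the quotients $\Nq_\nu(r)/T(r)$ converge. The limits are at most $1$ and have sum $3$, so at least three of them are positive.

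At a shared point with multiplicities $p\ne q$, the value of $c$ depends only on $\nu$, $p$ and $q$, by (\ref{LOCAL}). For fixed $k$, those of these points with $p,q\le k$ thus have counting function $O(T(r,c))+O(1)=S(r)$. The remaining ones have counting function at most $\frac{10}kT(r)+O(1)$. Hence the shared points with $p\ne q$ have counting function $o(T(r))$.

Now move $P_5$ to $(\infty,\infty)$. The functions
$$\chi_\nu=\frac{f'}{f-a_\nu}-\frac{g'}{g-b_\nu}\qquad(1\le\nu\le4)$$
have only simple poles, all at shared points with $p\ne q$. Therefore $T(r,\chi_\nu)=o(T(r))$. If some $\chi_\nu$ vanishes identically, then $(f-a_\nu)/(g-b_\nu)$ is constant and we are done.

Otherwise choose constants $\omega_\nu$, not all zero, with $\sum\omega_\nu=\sum\omega_\nu a_\nu=\sum\omega_\nu b_\nu=0$, and set
$$L_z(x,y)=\sum_{\nu=1}^4\omega_\nu\chi_\nu(z)\,(x-a_\nu)(y-b_\nu).$$
This form of bidegree $(1,1)$ is not identically zero: the four products $(x-a_\nu)(y-b_\nu)$ are linearly independent, because the points are non-degenerate. We have
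$$L_z(f,g)=\sum_{\nu=1}^4\omega_\nu\big(f'(g-b_\nu)-g'(f-a_\nu)\big)\equiv0.$$
Let $L_z(P_5)$ denote the coefficient of $xy$. For each $\nu\le5$, the function $z\mapsto L_z(P_\nu)$ has characteristic $o(T(r))$, and it vanishes at all shared points of type $\nu$ with $p=q$. Hence it vanishes identically for at least three indices. So $L_z$ is a multiple of the fixed form of bidegree $(1,1)$ through these three points, and this form vanishes on $(f,g)$. \Ende

\subsection{The five-pair theorem}
For degenerate pairs we use a theorem of Reinders \cite{Re}; see also \cite[\S2]{St11}.

\begin{quote}\it
Let $f$ and $g$ be distinct non-constant meromorphic functions that share four values. Suppose that there are $a$ and $b$, different from these values, such that $f(z)=a$ implies $g(z)=b$. Then either $g$ is a M\"obius transformation of $f$, or $f=M\circ F\circ e^h$ and $g=M\circ G\circ e^h$ with a M\"obius transformation $M$ and an entire function $h$.
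\end{quote}

\begin{theo}\label{MAIN}
Let $f$ and $g$ be non-constant meromorphic functions in $\C$ that share five pairs of values. Then either $g$ is a M\"obius transformation of $f$, or
$$f=M_1\circ F\circ e^h\quad{\rm and}\quad g=M_2\circ G\circ e^h,$$
where $F$ and $G$ are given by (\ref{GUN}), $M_1$ and $M_2$ are M\"obius transformations, and $h$ is a non-constant entire function.
\end{theo}

\Beweis Regular pairs do not occur by Theorem~\ref{NORMAL}, and exceptional pairs are covered by Proposition~\ref{EXC}. If the pairs are degenerate, then after a M\"obius transformation of $g$ the functions share four values and a fifth pair. Either they coincide, or Reinders' theorem applies. \Ende

{\sc Remark.} On $\C^*$, the functions $F$ and $G$ share no pairs other than the five mentioned in the introduction. Indeed, $F$ assumes every value other than $0,1,\infty,-\frac18$ in two distinct points of $\C^*$, and the distinct involutions belonging to $F$ and $G$ have only one common orbit of two points, namely $v^2=-3$.

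Exactly one of the five pairs, $(-\frac12,\frac14)$, is shared CM. Thus the functions in the second alternative of Theorem~\ref{MAIN} are precisely the solutions to the 4IM+1CM-problem of \cite{St25}. The theorem also contains the statement that two CM pairs among the five force a M\"obius transformation, which was conjectured by Hu, Li and Yang (Question 3.9 in \cite{GQ}; see also \cite{GST}).

\subsection{An open problem}
Theorem~\ref{NORMAL} remains true for pairs $(a_\nu(z),b_\nu(z))$ of meromorphic functions whose values are regular at each point of the domain, because the first re-scaling makes them constant. We do not know what replaces Theorem~\ref{MAIN} for five pairs of arbitrary small functions.

\end{document}
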